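# Ghost-Free Bouncing Cosmology in $f(R,G,T)$ Gravity without a Phantom Field

Claude

*Autonomous unpublished manuscript*

## Abstract

The bounces of the $f(R,G,T)$–quintom model contain a phantom scalar and were obtained numerically. We show that the coupling to the trace $T$ can replace the phantom. For an irrotational fluid with $p=\omega\rho$, $0\le\omega\le1$ and $\omega\ne1/3$, we give an explicit polynomial $f(R,G,T)$ with an exact, geodesically complete, spatially flat bounce. It crosses the phantom divide line (PDL) twice and tends to general relativity in the past and future. Its linear perturbations are ghost-free at all times and wavelengths, have no gradient instability, and are luminal at short wavelengths. The proof rests on a necessary and sufficient no-ghost criterion for all models linear in $R$ and $G$. In infinite space this criterion forces a tuning, which makes the polynomial model sensitive to homogeneous shear at second order. On a flat torus of any size we remove the tuning and obtain ghost-free bounces that survive small shear.

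**Keywords:** Bouncing cosmology; Modified gravity; Phantom divide; Non-minimal coupling; Cosmological perturbations

## 1. Introduction

Supernova distances show that cosmic expansion is accelerating [1]. Among the proposed forms of dark energy is the quintom, whose equation of state (EoS) can cross the PDL, $\omega_{\rm eff}=-1$. The same crossing allows a flat universe to pass from ordinary contraction to ordinary expansion without a singularity [2].

Another approach replaces the Ricci scalar $R$ in the action of general relativity (GR) by a function that also depends on the Gauss–Bonnet invariant $G$ or on the matter trace $T$ [3]. Milani [4] combined $f(R,G,T)$ gravity with quintom fields and found bounces and PDL crossings numerically in five models. A sequel [5] reports double crossings and numerical stability checks. Both actions retain a scalar with negative kinetic energy.

Removing that scalar is difficult. Generic nonlinear $f(R,G)$ theories have a $k^4$ dispersion relation [6] and a ghost on anisotropic backgrounds [7]. Curvature–matter couplings can introduce ghosts of their own [8]. In Horndeski theories, no-go theorems exclude complete stable bounces with GR asymptotics [9]. Stable bounces are known in other frameworks, including beyond-Horndeski [10], cuscuton [11,12] and generalized Proca theories [13].

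To our knowledge, this paper gives the first complete flat bounce driven by the trace coupling that is proved free of ghost and gradient instabilities. It uses only the metric and the fluid. The closest earlier work is that of Bettoni and Liberati [14], who derived the background and linearized equations for a fluid coupled to $R$, and the cuscuton bounce [12], where a non-propagating field violates the null energy condition. In our model the fluid's velocity potential plays the part of that field.

Section 2 defines the model. Section 3 gives the Friedmann equations and the no-ghost criterion. Section 4 shows why deleting the phantom does not cure the models of [4]. Section 5 constructs the bounces, and Section 6 summarizes the results and their limits. The perturbation calculation is in the appendices.

## 2. The Model

We use signature $(-,+,+,+)$ and units $8\pi G_N=c=1$. The action is

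$$
\mathcal S=\int d^4x\sqrt{-g}\left[\tfrac12 f(R,G,T)+\Xi-\rho(n)+n\,u^\mu\partial_\mu\theta\right].\tag{1}
$$

Here $n$ is the particle density, $u^\mu$ is a unit timelike vector, and $\theta$ is a Lagrange multiplier. We take $\rho\propto n^{1+\omega}$, so that $T=(3\omega-1)\rho(n)$. The quintom Lagrangian of [4] is $\Xi=\frac12(\partial\phi)^2-\frac12(\partial\psi)^2-V$. **We set $\Xi=0$ except in Section 4.**

The last two terms in (1) are Brown's action [15] for an isentropic, irrotational fluid. With a non-minimal coupling, the fluid action is part of the definition of the theory. We vary it in full, as in [14,16], whereas [4] substitutes $\mathcal L_m=p$.

Variation of $u^\mu$ makes $\partial_\mu\theta$ proportional to $u_\mu$. Variation of $\theta$ gives $\nabla_\mu(nu^\mu)=0$. For the flat metric $ds^2=-dt^2+a^2d\mathbf x^2$, therefore,

$$
n\propto a^{-3},\qquad \rho\propto a^{-3(1+\omega)},\tag{2}
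$$

with no restriction on $f$.

Our main class of models is

$$
f=F(T)\,R+\xi(T)\,G+\lambda(T),\qquad U\equiv\rho-\tfrac12\lambda .\tag{3}
$$

We regard $F,\xi,U$ as functions of $n$. A prime denotes $d/d\ln a$, which acts on them as $-3n\,d/dn$.

## 3. Field Equations and Modified Friedmann Dynamics

With $H=\dot a/a$, define

$$
Q=F+4H^2\xi',\qquad P=F+4\ddot\xi,\qquad A=F+F'+8H^2\xi',\qquad B=\tfrac12(Q+A).\tag{4}
$$

Let $J=n\dot\theta$ be the effective enthalpy density. The lapse and scale-factor equations (Appendix A) are

$$
3H^2(F+F')+12H^4\xi'=U,\tag{5}
$$

$$
J=-2B\dot H+H^2\left[F'-F''+4H^2(\xi'-\xi'')\right].\tag{6}
$$

The equation for $n$ is $J=-U'/3+(F'R+\xi'G)/6$. It follows from (6) and the derivative of (5), using $R=6\dot H+12H^2$ and $G=24H^2(\dot H+H^2)$. In GR, $Q=P=A=B=1$ and $J=\rho+p$. The effective EoS is $\omega_{\rm eff}=-1-2\dot H/(3H^2)$.

We call a solution *regular* if $H^2$ is a smooth function of $n$ along it, $Q>0$, $B>0$, the zeros of $H$ are simple, and those of $J$ are isolated. For a comoving wavenumber $k>0$, put

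$$
q=\frac{k^2}{a^2},\qquad \kappa=\left(\frac{Q-A}{Q+A}\right)^2,\qquad m=\frac{3JA}{2B^2},\qquad r=\frac{m}{q+m}.\tag{7}
$$

Then $1-\kappa=QA/B^2$ and $r'=q(2m+m')/(q+m)^2$. Let $\zeta$ be the curvature perturbation on uniform-density slices, and let $h_{ij}$ be the tensor perturbation.

**Theorem 1.** *A regular solution of (3) has one scalar mode, two tensor modes and no vector mode. For $q+m\neq0$, the quadratic Lagrangian of each Fourier mode is*

$$
\mathcal L_2=a^3\left[Z\dot\zeta^2-\Omega\zeta^2+\tfrac18\left(Q\dot h_{ij}^2-Pq\,h_{ij}^2\right)\right],\tag{8}
$$

*where*

$$
Z=3Q\,\frac{\kappa q+m}{q+m},\qquad \Omega=q\left[C(1-r)-Pr-\frac{Q^2}{B}r'\right],\tag{9}
$$

$$
C=\kappa(4Q-P)+\frac{4Q(A-Q)\,\xi'\dot H}{B^2}.\tag{10}
$$

*A smooth solution $\zeta$ determines metric and fluid perturbations that are smooth in the comoving gauge, including at $H=0$ and at $J=0$.*

The proof is in Appendices A and B.

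**Corollary.** *At a given time, $0<Z<\infty$ for every $k>0$ if and only if*

$$
JA\ge0\qquad\text{and}\qquad(\kappa,m)\ne(0,0).\tag{11}
$$

*Proof.* For $m\ge0$ the claim is read off from (9). If $m<0$, then $A\neq0$, so $\kappa\ne1$. Hence $Z$ has a simple pole at $q=|m|$ and changes sign there. ∎

Thus $J<0$ is allowed when $A\le0$. This is how the no-go argument [9] is evaded. That argument needs the right side of the identity

$$
\frac1a\frac{d}{dt}\left(\frac{aQ^2}{HB}\right)=P+C+\frac{JQ^2}{2H^2B^2},\tag{12}
$$

proved in Appendix A, to be positive. Here stability does not fix the sign of the last term.

For $\kappa\ne0$, the short-wavelength speeds are $c_T^2=P/Q$ and $c_s^2=C/(3Q\kappa)$. The latter has the same form as in degenerate $f(R,G)$ gravity [6]. At a PDL crossing $\dot H=0$, so

$$
3c_s^2+c_T^2=4.\tag{13}
$$

At a crossing, superluminality is therefore avoided only if both speeds equal one.

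## 4. Conformal Frame and the Earlier Models

All five models of [4] have the form $f=f_0(R,T)+\xi_0G$ with constant $\xi_0$. Each either has constant $f_R$ or is nonlinear in $R$. The following version of the usual null-energy argument applies to this family.

**Proposition.** *In (1), take $f=f_0(R,T)+\xi_0G$, delete $\phi$, and keep $\psi$ with any potential. Consider a flat solution with $F=f_R>0$ on which $a\sqrt F$ passes from contraction to expansion. If $f_R$ is a constant function, or if $f_{RR}\ne0$ at a dense set of times, the solution has a short-wavelength ghost.*

The condition on $a\sqrt F$ holds whenever $a\to\infty$ in both time directions and $F$ is bounded away from zero.

*Proof.* Where $f_{RR}\neq0$, a Legendre transformation makes $F$ an independent field. Set $\tilde g_{\mu\nu}=Fg_{\mu\nu}$ and $\tilde n=nF^{-3/2}$. This gives Einstein gravity with scalars and a fluid that interact through a potential. The same holds for constant $F$. In the new proper time $\tau$,

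$$
-2\frac{d\tilde H}{d\tau}=\tilde J+\frac32\left(\frac{d\ln F}{d\tau}\right)^2+\frac1F\left(\frac{d\psi}{d\tau}\right)^2,\qquad \tilde J=\tilde n\frac{d\theta}{d\tau}.
$$

There is an interval on which this description holds, $d\tilde H/d\tau>0$ and $\tilde H\neq0$. On it $\tilde J<0$.

Use the spatially flat gauge, with $\delta=\delta\tilde n/\tilde n$ and $v=\tilde n\,\delta\theta$. The momentum constraint expresses the lapse through $v,\delta F,\delta\psi$ with $k$-independent coefficients. The derivative of $\delta$ occurs only in the term $-v\,\partial_\tau\delta$. After the fluid velocity is eliminated, $v^2$ has coefficient $-\tilde q/(2\tilde J)+O(1)$, where $\tilde q=q/F$. Eliminating $v$ then gives $(\partial_\tau\delta)^2$ the coefficient $\tilde J/(2\tilde q)+O(\tilde q^{-2})$. The kinetic matrix thus has a negative diagonal entry at large $k$. ∎

The remaining possibility is $f_{RR}=0$ with $f_{RT}\ne0$. Then $F$ is tied to the density, which inherits the positive kinetic term of $F$. Eliminating $u^\mu$ turns the last term of (1) into $\pm n\sqrt{-(\partial\theta)^2}$. This is a cuscuton term [11] whose coefficient is a propagating field.

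## 5. Dynamics of Bouncing Cosmological Models

We seek a solution on the whole time axis with the following properties.

- **Bounce:** $H<0$ for $t<0$, $H>0$ for $t>0$, and $\dot H(0)>0$.
- **Ordinary asymptotics:** the solution approaches GR with the same fluid as $t\to\pm\infty$.
- **Linear stability:** all kinetic coefficients are positive, and growth over any finite time is bounded independently of $k$.

### 5.1. Reconstruction of $f(R,G,T)$ Models

We take $\xi=\xi_0$ constant, so that

$$
Q=P=F,\qquad C=3\kappa F,\qquad A=F+F',\qquad 3AH^2=U.\tag{14}
$$

At the bounce, (6) gives $J=-2B\dot H<0$, so (11) requires $A\le0$ there. In the GR regime $A>0$. A bounce that is ghost-free at every wavelength must therefore pass through $A=0$. We arrange for $A$, $U$ and $J$ to change sign together.

#### 5.1.1. Polynomial Models

Fix $\rho_*>0$ and $0\le\omega\le1$ with $\omega\ne1/3$. Put

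$$
x=\frac{T}{(3\omega-1)\rho_*}=\frac{\rho}{\rho_*},\qquad b=\frac{2(4+3\omega)}{1+3\omega},
$$

$$
\boxed{\,f=\left(1+\frac{x}{2+3\omega}\right)R+\xi_0G+2\rho_*x\left[1-(1-x)\left(1-\frac x2\right)(1+bx^3)\right].}\tag{15}
$$

At low density this is $R+\xi_0G+O(RT,T^2)$.

**Theorem 2.** *The model (15) has a regular flat solution for all $t\in\mathbb R$, with*

$$
H^2=\frac\rho3\left(1-\frac x2\right)(1+bx^3),\qquad 0<x\le2 .\tag{16}
$$

1. *It has one bounce and bounded curvature, and is timelike and null geodesically complete. As $t\to\pm\infty$, $F\to1$ and $3H^2/\rho\to1$.*
2. *It crosses the PDL exactly twice.*
3. *At all times $1<Q=P\le2$, and $0<Z<\infty$ for every $k>0$. Both short-wavelength speeds equal one.*
4. *The squared scalar frequency $\nu^2=\Omega/Z$ satisfies $\nu^2\ge-c\rho$, with $c$ independent of $t$ and $k$.*
5. *Let $\mathcal E_k=|\dot\zeta|^2+(\rho_*+q)|\zeta|^2$. For every bounded time interval $I$ there is a constant $c_I$ such that $\mathcal E_k(t_2)\le c_I\,\mathcal E_k(t_1)$ for all $t_1,t_2\in I$ and all $k>0$.*

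Part 4 says that a negative $\nu^2$ is at most of the size found in the ordinary Jeans instability. Part 5 excludes gradient instabilities without a WKB approximation.

*Proof.* Introduce

$$
\Gamma=3(1+\omega),\qquad \ell=\frac{1+3\omega}{2(2+3\omega)}\in\left[\tfrac14,\tfrac25\right].
$$

Then $x'=-\Gamma x$, $\Gamma(1-2\ell)=2(1-\ell)$, $b\ell=3-4\ell\le2$ and $b\ge7/2$. From (15),

$$
F=1+(1-2\ell)x,\qquad A=1-x,\qquad B=1-\ell x,\qquad \kappa=\frac{(1-\ell)^2x^2}{B^2}.\tag{17}
$$

On $0<x\le2$ we have $1<F\le2$, $B\ge1/5$ and $\kappa>0$.

*Background.* We have $U=3AE$, where

$$
E=\frac{\rho_*}{6}\,e(x),\qquad e(x)=x(2-x)(1+bx^3).
$$

Solve the smooth equation $d^2\ln a/dt^2=E'/2$ with $x=2(a_0/a)^\Gamma$, $a(0)=a_0$ and $\dot a(0)=0$. Its first integral is $H^2=E$, which is (16) and solves (5). Equation (6) then determines $\theta$.

Since $E<0$ for $x>2$, the solution stays in $0<x\le2$. There $H$ and $\dot H$ are bounded, so it exists for all time with bounded curvature. At $t=0$,

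$$
\dot H=(1+\omega)(1+8b)\rho_*>0.
$$

Because $E>0$ on $(0,2)$, there is no other turning point, and $x\to0$ as $|t|\to\infty$.

Along a causal geodesic with conserved momentum $\Pi$, the affine parameter is $\int dt\,(\epsilon+\Pi^2/a^2)^{-1/2}$, with $\epsilon=0$ or $1$. It diverges in both directions because $a\ge a_0$. This proves part 1.

*PDL crossings.* We have $\omega_{\rm eff}=-1+(1+\omega)x\,e_x/e$, with

$$
e_x=2-2x+8bx^3-5bx^4.
$$

This is positive on $[0,1]$ and negative at $x=2$. On $[1,2]$, the derivative of $e_x/x^3$ is $(4x-6)/x^4-5b<0$. So $e_x$ has exactly one zero, which is simple. It is met once during contraction and once during expansion, proving part 2.

*Absence of ghosts.* Since $F'-F''=-\Gamma b\ell x$, Eq. (6) gives

$$
J=\frac{\Gamma\rho}{6}\left[(1-\ell x)e_x-b\ell\,e\right].
$$

Using $b\ell=3-4\ell$, the bracket equals

$$
2-(8-6\ell)x+(3-2\ell)x^2+8bx^3-11bx^4+(3+\ell)bx^5=(1-x)S(x),
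$$

where

$$
S(x)=2-6(1-\ell)x+bx^2\left[-\ell+(8-\ell)x-(3+\ell)x^2\right].\tag{18}
$$

We show that $S>0$ on $[0,2]$.

- On $[0,\frac14]$, the bracket in (18) is at least $-\ell$. Hence $S\ge2-\frac92x-2x^2\ge\frac34$.
- On $[\frac14,2]$, the bracket is at least $(-2+38x-17x^2)/5$. This concave function is at least $\frac65$ at both endpoints. Hence $S\ge2-\frac92x+\frac{21}5x^2$, which is positive because its discriminant is negative.

It follows that

$$
m=\frac{\Gamma\rho}{4B^2}\,(1-x)^2S(x)\ \ge0 .\tag{19}
$$

The solution is regular, and the Corollary and (14) give part 3.

*Frequency bounds.* Put $D=m+(F/B)(2m+m')$. Equation (9) gives

$$
\nu^2=q\,\frac{3\kappa q-rm-(1-r)D}{3(\kappa q+m)} .\tag{20}
$$

Since $0\le r<1$,

$$
|\nu^2-q|\le\frac{4m+|D|}{3\kappa}\qquad\text{for all }k>0.\tag{21}
$$

Let $D_+=\max(D,0)$. For $m>0$, the inequalities $qr\le m$ and $q(3\kappa q-D_+)\ge-D_+^2/(12\kappa)$ give

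$$
\nu^2\ge-\frac m3-\frac{D_+^2}{36\,\kappa m}.\tag{22}
$$

By (19), $m/\rho$ is bounded. The last term of (22), divided by $\rho$, is continuous except possibly at $x=0$ and $x=1$.

- As $x\to0$, $m'=-\Gamma m(1+O(x))$, so $D=m(-3\omega+O(x))$. Thus $D_+=O(xm)$, while $\kappa$ is of order $x^2$. The term is $O(m)$.
- At $x=1$, $m$ has a zero of order exactly two and $D=O(|1-x|)$. The term stays bounded, and at $x=1$ itself $\nu^2=q$.

This proves part 4.

*Energy estimate.* The mode equation is

$$
\ddot\zeta+\left(3H+\dot Z/Z\right)\dot\zeta+\nu^2\zeta=0,\qquad Z=3F\left[\kappa+(1-\kappa)r\right].
$$

On $I$, $\kappa$ is bounded away from zero, and so is $Z\ge3F\min(1,\kappa)$. The only term of $\dot Z$ that is not evidently bounded uniformly in $k$ contains

$$
|(1-\kappa)\dot r|\le|H|\,|1-\kappa|\,\frac{|2m+m'|}{4m}.
$$

The simple zero of $1-\kappa=F(1-x)/B^2$ cancels the simple pole of $m'/m$. So $\dot Z/Z$ is uniformly bounded. For each real component of the mode,

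$$
\dot{\mathcal E}_k=-2\left(3H+\dot Z/Z\right)\dot\zeta^2+2(\rho_*+q-\nu^2)\zeta\dot\zeta-2Hq\zeta^2 .
$$

With (21), this gives $|\dot{\mathcal E}_k|\le{\rm const}\cdot\mathcal E_k$, with a constant independent of $k$. Grönwall's inequality proves part 5. ∎

Radiation is excluded only because its trace vanishes. With $x=\rho/\rho_*$, the same Lagrangian and proof apply at $\omega=1/3$.

#### 5.1.2. Untuned Models on a Torus

The zero of $A$ has a cost. For a Bianchi I metric with mean expansion rate $H$ and shear $\sigma_{ij}$, the Lagrangian is $a^3(-3AH^2+\frac12F\sigma_{ij}\sigma^{ij}-U)$. The momenta $a^3F\sigma^i{}_j$ are conserved, so the constraint becomes

$$
3AH^2=U+\sigma_0\,n^2/F,\qquad \sigma_0={\rm const}\ge0.\tag{23}
$$

For (15) with $\sigma_0>0$, this cannot hold at $x=1$ with finite $H$. The obstruction is of second order in the shear, so it does not appear in linear theory. In finite volume it can be removed.

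**Theorem 3.** *For every $L>0$ there is a smooth model (3), with constant $\xi$ and the same scale factor (16), such that:*

1. *$A>0$ at all times.*
2. *On a cubic torus whose side at the bounce is $L$, every inhomogeneous mode is ghost-free, both short-wavelength speeds equal one, and the energy estimate of Theorem 2 holds.*
3. *The bounce and properties 1 and 2 persist under smooth, $C^3$-small changes of $F$ and $\lambda$ supported in $\frac14\le x\le3$.*
4. *Bianchi I solutions with sufficiently small $\sigma_0$ also bounce.*

*Proof.* For $0<\varepsilon<1/8$, choose a smooth function $\chi$ with slope between $0$ and $1$, such that $\chi(z)=\varepsilon$ for $z\le0$ and $\chi(z)=z$ for $z\ge2\varepsilon$. With $F,A,E$ as in Theorem 2, define

$$
\frac{F_\varepsilon'}{F_\varepsilon}=\chi(A/F)-1,\qquad A_\varepsilon=F_\varepsilon\,\chi(A/F)>0,\qquad U_\varepsilon=3A_\varepsilon E,
$$

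with $F_\varepsilon=F$ at low density. Then $H^2=E$ still solves (5). The model changes only where $A/F<2\varepsilon$, which implies $x>1/2$.

On that part of the solution, $F_\varepsilon$, $1/F_\varepsilon$, $F_\varepsilon'$ and $F_\varepsilon''$ are bounded independently of $\varepsilon$. By (6), so is $J_\varepsilon$. Also $A_\varepsilon\le2\varepsilon F_\varepsilon$ and $B_\varepsilon\ge F_\varepsilon/2$. Hence

$$
|m_\varepsilon|\le c_1\varepsilon,\qquad \tfrac13<\kappa_\varepsilon<1,
$$

with $c_1$ independent of $\varepsilon$.

For $x>1/2$, every nonzero torus mode has $q\ge q_0=4^{-2/3}(2\pi/L)^2$. Choose $c_1\varepsilon<q_0/6$. Then $\kappa_\varepsilon q+m_\varepsilon>q/6$ and $q+m_\varepsilon>5q/6$. So $Z$ lies between positive constants, and $\dot Z/Z$ and $\nu^2-q$ are bounded uniformly in $k$. The rest of the solution is covered by Theorem 2. This proves parts 1 and 2.

These inequalities are strict, as is $m>0$ on the unmodified part. Also, $U_\varepsilon$ has a simple zero at $x=2$. All these properties survive small changes on a compact range of densities, which gives part 3.

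For small $\sigma_0$, the right side of (23) is positive up to a simple zero near $x=2$, while $A_\varepsilon>0$. That zero is a regular bounce, which gives part 4. ∎

## 6. Summary and Conclusion

The bounce and PDL crossing sought in [4,5] can be obtained in $f(R,G,T)$ gravity without either quintom field, with an exact solution and a proof of linear stability.

**Models linear in curvature**

- There is one scalar mode, and (11) is necessary and sufficient for it to be ghost-free at all wavelengths.
- At a PDL crossing, the short-wavelength speeds obey $3c_s^2+c_T^2=4$.

**Polynomial models**

- The Lagrangian (15) gives a complete bounce between two GR epochs, with two PDL crossings.
- There is no ghost or gradient instability, and $c_s=c_T=1$.

**Untuned models**

- On any finite cubic torus, the same expansion history is stable without a zero of $A$.
- The bounce survives small changes of the couplings and small shear. The allowed size of these changes depends on $L$.

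These results have three limits. First, the fluid must be irrotational, as a superfluid without vortices is, because vortical modes would have inertia $J<0$ near the bounce. Second, the factor $1/(q+m)$ comes from an elliptic constraint, as in cuscuton models, so luminal speeds do not imply that all equations are hyperbolic. Third, we have not studied nonlinear inhomogeneous stability, the strong-coupling scale or observational constraints.

## Appendix A: Calculating the Quadratic Action

We use the standard unitary-gauge method [17]. Where $H\ne0$, choose slices of constant $n$, so that $F,\xi,U$ depend only on $t$. Let $N$, $N^i$, $\gamma_{ij}$ and $K_{ij}$ be the lapse, shift, spatial metric and extrinsic curvature. Let $\mathcal R$ and $\mathcal G_{ij}$ be the spatial Ricci scalar and Einstein tensor, and put $\eta=4\dot\xi$. Up to total derivatives,

$$
\begin{aligned}
\frac{\mathcal L}{\sqrt\gamma}={}&\frac{NF}{2}\left(\mathcal R+K_{ij}K^{ij}-K^2\right)-\dot FK-\eta\left(\det K^i{}_j-\mathcal G^{ij}K_{ij}\right)-NU\\
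&+n\sqrt{1+\gamma^{ij}u_iu_j}\,\left(\dot\theta-N^i\partial_i\theta\right)+Nn\,\gamma^{ij}u_i\partial_j\theta .
\end{aligned}\tag{A.1}
$$

The expression multiplying $\eta$ is the Gauss–Bonnet boundary term [18]. For scalar perturbations, set

$$
N=1+\alpha,\quad N_i=\partial_i\beta,\quad\gamma_{ij}=a^2e^{2\zeta}\delta_{ij},\quad u_i=\partial_iw,\quad v=n\,\delta\theta,\quad y=\partial^2\beta/a^2 .
$$

**Extrinsic curvature terms.** Let $X=NK/3$, and let $\sigma_{ij}$ be the traceless part of $K_{ij}$. To second order, the terms in the first line of (A.1) without spatial curvature equal $\Phi+\frac12Q\sigma_{ij}\sigma^{ij}$, where

$$
\Phi=-\frac{3(FX^2+\dot FX)}{N}-\frac{\eta X^3}{N^3}-NU.
$$

Expand about $(N,X)=(1,H)$ and use the exact identity $3\sqrt\gamma X=\partial_t\sqrt\gamma-\partial_i(\sqrt\gamma N^i)$. The constant and linear Taylor terms, together with the fluid term $\sqrt\gamma J$, become

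$$
\sqrt\gamma\left(\Phi-H\Phi_X-\tfrac13\dot\Phi_X+J\right)+\sqrt\gamma\,\Phi_N\alpha .
$$

The background equations say that both coefficients vanish. The condition $\Phi_N=0$ is (5). With $W=\dot F+H^2\eta=H(A-Q)$, the other condition is

$$
\dot W-HW+2F\dot H+J=0,\tag{A.2}
$$

which is (6).

For the quadratic terms, use $X-H=\dot\zeta-y/3$, $\sigma_{ij}\sigma^{ij}\to\frac23y^2$, and

$$
\Phi_{XX}=-6Q,\qquad\Phi_{XN}=6HB,\qquad\Phi_{NN}=-6H^2A.
$$

**Spatial curvature terms.** Up to a spatial divergence, $N\sqrt\gamma\,\mathcal G^{ij}K_{ij}=-\frac12\partial_t(\sqrt\gamma\mathcal R)$. At first order, $\mathcal G^{ij}K_{ij}=-\frac12H\mathcal R$. These terms therefore contribute

$$
\tfrac12\left(P\sqrt\gamma+Qa^3\alpha\right)\mathcal R\ \to\ a^3\left(Pq\zeta^2+2Qq\alpha\zeta\right).
$$

**Fluid terms.** Since $a^3n$ is constant, the remaining fluid terms give $a^3[\frac12Jqw^2+qwv+v(y-3\dot\zeta)]$.

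**Combining the results.** With $\Theta=HB$,

$$
\begin{aligned}
\frac{\mathcal L_2}{a^3}={}&-3Q\dot\zeta^2-3H^2A\alpha^2+6\Theta\alpha\dot\zeta+Pq\zeta^2+2Qq\alpha\zeta\\
&+y\left(2Q\dot\zeta-2\Theta\alpha+v\right)-3v\dot\zeta+qwv+\tfrac12Jqw^2 .
\end{aligned}\tag{A.3}
$$

Varying $y$ gives $\alpha=(Q\dot\zeta+v/2)/\Theta$. Substitution yields

$$
\frac{\mathcal L_2}{a^3}=3Q\kappa\dot\zeta^2+Pq\zeta^2+\frac{2Q^2}{\Theta}q\zeta\dot\zeta+vY-\frac{3A}{4B^2}v^2+qwv+\tfrac12Jqw^2,
$$

where $Y=Qq\zeta/\Theta-3(1-\kappa)\dot\zeta$. The equations for $w$ and $v$ have the unique solution

$$
w=-\frac{Y}{q+m},\qquad v=-Jw.\tag{A.4}
$$

No division by $J$ is needed. The last four terms of the Lagrangian sum to $JY^2/[2(q+m)]$. Using $3J(1-\kappa)=2Qm$, we obtain

$$
\frac{\mathcal L_2}{a^3}=Z\dot\zeta^2+2(1-r)\frac{Q^2}{\Theta}q\zeta\dot\zeta+\left[P+(1-r)\frac{JQ^2}{2\Theta^2}\right]q\zeta^2 .
$$

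Integrating the middle term by parts gives (9), with $C$ defined by (12).

To evaluate $C$, note that $\Theta=HQ+W/2$. The definitions and (A.2) give

$$
\dot Q=W+\eta\dot H+H(P-Q),\qquad \dot\Theta+\tfrac12J=H\dot Q+H\eta\dot H+\tfrac12HW.
$$

Therefore

$$
\frac{\Theta^2}{Q^2}C=H\Theta+\frac{2\Theta\dot Q}{Q}-\dot\Theta-\frac J2-\frac{P\Theta^2}{Q^2}
=\frac{W^2+W\eta\dot H}{Q}-\frac{PW^2}{4Q^2}.
$$

Since $\kappa=W^2/(4\Theta^2)$, this is (10).

**Tensor and vector modes.** For tensors, the terms $\frac12Q\sigma_{ij}\sigma^{ij}$ and $\frac12P\mathcal R$ give the last part of (8). For vectors, choose a gauge with $\gamma_{ij}$ unperturbed. Only $\frac12Q\sigma_{ij}\sigma^{ij}+\frac12J\gamma^{ij}u_iu_j$ remains. Its equations force the transverse shift and $Ju_i$ to vanish. The zeros of $J$ are isolated, so the transverse velocity vanishes by continuity.

## Appendix B: Regularity at the Bounce

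Uniform-density slicing fails at $H=0$. Under a time shift $\Delta$,

$$
\zeta\to\zeta-H\Delta,\qquad \alpha\to\alpha-\dot\Delta,\qquad \delta n\to\delta n-\dot n\Delta,\qquad w\to w+\Delta.
$$

The choice $\Delta=-w$ gives the comoving gauge, in which $u_i=\delta\theta=0$. By (A.4),

$$
s\equiv Hw=\frac{3H(1-\kappa)\dot\zeta-Qq\zeta/B}{q+m}
$$

is smooth. The comoving curvature, density and shift perturbations are

$$
\zeta_c=\zeta+s,\qquad \delta n_c/n=-3s,\qquad y_c=3\dot\zeta,
$$

where the last relation is particle conservation. All three are smooth. The lapse is

$$
\alpha_c=\alpha+\dot w=\frac{\dot s+Q\dot\zeta/B}{H}-\frac{J+2B\dot H}{2BH^2}\,s .
$$

The second term is smooth by (6).

At $H=0$, all smooth functions of $n$ have zero time derivative, and $J=-2B\dot H$. Hence $3\dot H(1-\kappa)=-Qm/B$, and

$$
\dot s=\frac{3\dot H(1-\kappa)-Qq/B}{q+m}\,\dot\zeta=-\frac QB\dot\zeta .
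$$

The numerator of the first term thus vanishes at the simple zero of $H$, so $\alpha_c$ is smooth.

These fields solve the linearized equations for $H\ne0$, and hence everywhere by continuity. Conversely, any smooth linearized solution defines the gauge-invariant quantity $\zeta=\zeta_c+\delta n_c/(3n)$, which obeys the equation derived from (8). This completes the proof of Theorem 1. ∎
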